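\documentclass[pra,amssymb,amsmath,twocolumn]{revtex4}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\proofend}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Dual quantum information splitting with self-tested code spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dual quantum information splitting requires a Bell inequality that is
maximally violated by all states of a code and by nothing else. We
construct such an inequality, valid for uncharacterized devices, for
every genuinely entangled $n$-qubit stabilizer code other than a GHZ
state. It has three binary settings per party, and a deficit $\epsilon$
from its maximum certifies the code space with infidelity at most
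$n^C\epsilon$, where $C$ is an absolute constant. We also determine when
Pauli measurements and a plain sum of stabilizers suffice. This happens
exactly when the stabilizers admit a GHZ paradox, as they do for the
Steane code and do not for the five-qubit code. Finally, we exhibit
genuinely entangled codes that cannot be certified with two Pauli
directions per party, and whose maximally mixed state has a bilocal
non-signaling model for all measurements. These codes contradict a
published theorem that all genuinely entangled stabilizer subspaces are
multipartite fully nonlocal.
\end{abstract}

\maketitle

\section{Introduction}

Entanglement allows a quantum secret to be divided among several agents,
so that they must cooperate to recover it \cite{hbb,cgl}. In dual quantum
information splitting (DQIS), due to Shenoy H, Srikanth and Srinivas
\cite{sss}, the secret is encrypted and encoded in a stabilizer code, and
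most copies of the encoded state are spent on a Bell test. Every code
state must give the maximal violation, and no other state may. Such
\textit{Bell-degenerate} subspaces are obtained in Refs.~\cite{sss,ss18}
by counting the independent stabilizers in a Bell operator. The counting
assumes that the devices measure Pauli matrices, and Ref.~\cite{sss}
illustrates security with one family of single-qubit attacks. Our aim is
to drop this assumption, for all genuinely entangled codes at once.

We label the Pauli matrices $\sigma_p$ by the group
$\F=\{0,X,Y,Z\}\cong\F_2^2$, with $\sigma_0=1$. Let $\omega(p,q)\in\F_2$
be 1 if $\sigma_p$ and $\sigma_q$ anticommute, and 0 otherwise. A
stabilizer code on $n$ qubits is given by a subspace $S\subset\F^n$ and
signs $\varsigma(s)=\pm1$ such that the operators
\begin{equation}
h(s)=\varsigma(s)\bigotimes_{j=1}^n\sigma_{s_j}\qquad(s\in S)
\end{equation}
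obey $h(s)h(t)=h(s+t)$. The projector on the code is $\Pi=\E_s\,h(s)$,
where $\E_s$ is the uniform average over $S$. For
$T\subset[n]=\{1,\dots,n\}$, put
\begin{equation}
\omega_j(s,t)=\omega(s_j,t_j),\qquad \omega_T=\sum_{j\in T}\omega_j .
\end{equation}
A code is \textit{genuinely entangled} if none of its vectors is a product
across a nontrivial bipartition. By Theorem~1 of Ref.~\cite{ma21}, this is
equivalent to
\begin{equation}
\omega_T=0\iff T=\emptyset\ \textrm{ or }\ T=[n].
\label{eq:gme}
\end{equation}

The device-independent (DI) form of Bell-degeneracy is the
\textit{self-testing of a subspace}. Baccari et al.\ introduced it,
established it for the five-qubit and toric codes, and asked which
stabilizer subspaces allow it \cite{basa}. Further cases are a family of
genuinely entangled codes of maximal dimension \cite{ma21}, and the Steane
and Shor codes \cite{kuo}. Ref.~\cite{kuo} leaves open whether its method
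can reach every code. The toric code has also been self-tested with
nonlocal games \cite{hart} and against classical communication
\cite{froes}. For single states, there are self-tests of all graph states
\cite{mckague,basta}, and robustness independent of $n$ has been obtained
in special cases \cite{cao}.

The proofs for subspaces are specific to each code. Those of
Refs.~\cite{basa,kuo} rotate the settings of some parties, which enforces
anticommutation there. They then pass it on, one site at a time, through
pairs of stabilizers that anticommute on few sites. One could instead give
every party additional rotated settings and run a CHSH test for each site.
The difficulty is to manage without such settings for a code that has no
convenient pairs.

We prove three results. First, one explicit Bell operator with three
settings per party self-tests any genuinely entangled stabilizer code
other than a GHZ state, with robustness polynomial in $n$. Second, a plain
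sum of stabilizers, the kind of operator used in Ref.~\cite{sss}, can
self-test such a code if and only if the stabilizers admit a GHZ paradox.
Both statements are contained in Theorem~\ref{thm:main}. Third, there are
genuinely entangled codes without convenient pairs
(Theorem~\ref{thm:random}). They cannot be self-tested with the
measurements used in Refs.~\cite{basa,ma21,kuo}, and they are
counterexamples to the main theorem of Ref.~\cite{ma25}.

The article is arranged as follows. Section~\ref{sec:dqis} defines the
Bell test and gives two examples. Section~\ref{sec:nonlocal} determines
the relations that the stabilizers impose on arbitrary devices, and
derives self-testing from them. Section~\ref{sec:security} considers
quantum and non-signaling adversaries, and Section~\ref{sec:conclusions}
concludes.

\section{The Bell test in dual quantum information splitting
\label{sec:dqis}}

Each of $n$ parties holds one share. The parties and the eavesdropper Eve
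are in a pure state $\psi\in\mathcal{H}_1\otimes\cdots\otimes
\mathcal{H}_n\otimes\mathcal{H}_E$, with no restriction on dimensions.
Party $j$ has three observables $A_j(X),A_j(Y),A_j(Z)$ with eigenvalues
$\pm1$, and we set $A_j(0)=1$. Our first Bell operator is
\begin{equation}
\B=\E_s\,\varsigma(s)\bigotimes_{j=1}^nA_j(s_j).
\label{eq:B}
\end{equation}
For graph states it was introduced in Ref.~\cite{gthb}, and for stabilizer
states it defines the stabilizer-testing game of Ref.~\cite{zhao}. Its
value is estimated by sampling $s$.

The second operator applies the substitution of Refs.~\cite{basta,basa} to
party 1 alone. That party measures $A_1(Y)$ and two $\pm1$-valued
observables $D_\pm$. Put $\tilde A(0)=1$, $\tilde A(Y)=A_1(Y)$ and
\begin{equation}
\tilde A(X)=\frac{D_++D_-}{\sqrt2},\qquad
\tilde A(Z)=\frac{D_+-D_-}{\sqrt2}.
\end{equation}
Then
\begin{equation}
\B'=\E_s\,\tilde A(s_1)\,O_s,\qquad
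O_s=\varsigma(s)\bigotimes_{j\ge2}A_j(s_j).
\label{eq:Bprime}
\end{equation}
For the honest choice $A_j(p)=\sigma_p$ and
$D_\pm=(\sigma_X\pm\sigma_Z)/\sqrt2$, both operators equal $\Pi$.

A Bell operator \textit{self-tests} the code if all code states attain its
quantum maximum, and if every strategy attaining the maximum admits
isometries $V_j:\mathcal{H}_j\to\mathcal{H}_j\otimes\mathbb{C}^2$ with
$\Pi V\psi=V\psi$. Here $V=\bigotimes_jV_j$, and $\Pi$ acts on the $n$
added qubits. Local isometries preserve product states. Hence a Bell
operator cannot self-test a genuinely entangled code if its maximum is
also attained by a state that is a product across some cut.

\subsection{Conditions on the code}

We call a code \textit{admissible} if $n\ge3$, it is genuinely entangled,
and it is not a GHZ state up to local Clifford operations. Every genuinely
entangled code of dimension at least two is admissible. GHZ states are
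covered by Ref.~\cite{basta}.

Every stabilizer state is local-Clifford equivalent to a graph state
\cite{vdn}, and every code contains a stabilizer state. We therefore
choose the local bases, once and for all, so that every $h(s)$ is real.
Each $s\in S$ then has an even number of entries $Y$. Let
$S_j=\{s\in S:s_j=0\}$.

\begin{lem}
For an admissible code, each map $s\mapsto s_j$ is onto $\F$, the
subspaces $S_j$ are distinct, and together they span $S$.
\label{lem:sites}
\end{lem}
\textbf{Proof.} The map is onto because $\omega_j\ne0$. The form
$\omega_j$ is the only nonzero alternating form on $S/S_j$. Thus $S_i=S_j$
with $i\neq j$ would give $\omega_i+\omega_j=0$, against
Eq.~(\ref{eq:gme}).

Suppose that a nonzero linear functional $\lambda$ on $S$ vanishes on
every $S_j$. It then factors through each $s_j$. After relabeling the
Pauli matrices at each site, $\lambda(s)=1$ exactly when
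$s_j\in\{X,Y\}$, for every $j$. So $\ker\lambda$ consists of $Z$-strings,
and $\omega_T=0$ exactly when $T$ meets the support of each of these
strings evenly. By Eq.~(\ref{eq:gme}), $\ker\lambda$ is the set of all
$Z$-strings of even weight. The code is then a GHZ state. \proofend

The stabilizers admit a \textit{GHZ paradox} if there are no signs
$b_j(p)=\pm1$, with $b_j(0)=1$, such that $\prod_jb_j(s_j)=\varsigma(s)$
for all $s\in S$. Equivalently, the local-realist bound of $\B$ is below
1. Without a paradox, a deterministic strategy attains the algebraic
maximum of every sum of stabilizers, and no such sum is a self-test.

\begin{lem}
There is no GHZ paradox if and only if some $T\subset[n]$ satisfies
\begin{equation}
\varsigma(s)\varsigma(t)\varsigma(s+t)=(-1)^{\omega_T(s,t)}
\quad\textrm{for all }s,t\in S.
\label{eq:local}
\end{equation}
\label{lem:local}
\end{lem}
\textbf{Proof.} Write $[\cdot]$ for the indicator of a condition. Each
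$b_j$ is a character of $\F$, possibly multiplied by $(-1)^{[p\neq0]}$.
Let $T$ be the set of sites with this extra factor. Since
\begin{equation}
[p\ne0]+[q\ne0]+[p+q\ne0]\equiv\omega(p,q)\pmod2,
\label{eq:polar}
\end{equation}
a solution gives Eq.~(\ref{eq:local}). Conversely, Eq.~(\ref{eq:local})
says that $\varsigma(s)\prod_{j\in T}(-1)^{[s_j\ne0]}$ is a character of
$S$. Extending this character to $\F^n$ gives the signs. \proofend

\subsection{Example: the five-qubit code}

This code is genuinely entangled \cite{basa}. In its usual basis, the
fifteen nontrivial stabilizers are the cyclic shifts of $XZZXI$, $XYIYX$
and $IZYYZ$, all with sign $+1$. Assigning $+1$ to every observable
satisfies them all, so there is no paradox. Ref.~\cite{sss} does give a
GHZ-type inequality for an equivalent form of the code. However, it is
built using $XYZYX$, which anticommutes with the operator $XXXXX$ that
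exchanges the two code words. That inequality therefore cannot be
maximally violated by both of them. For this code we need $\B'$.

\subsection{Example: the Steane code}

Label the qubits by the nonzero points of $\F_2^3$. The stabilizers are
$X^aZ^b$, where $a$ and $b$ are linear functions on $\F_2^3$. The six
monomials of degree one or two are independent on the seven points, which
gives Eq.~(\ref{eq:gme}). The sign of $X^aZ^b$ as a product of Pauli
matrices is $-1$ exactly when $a$ and $b$ are distinct and nonzero. For
fixed $a\neq0$ this happens for six of the eight values of $b$. The sign
is thus not a character of $b$, and Eq.~(\ref{eq:local}) has no solution.
By Theorem~\ref{thm:main} below, $\B$ self-tests the Steane code with
Pauli measurements alone.

\section{Nonlocal subspaces \label{sec:nonlocal}}

For uncharacterized devices, all we know is that each observable squares
to one. Following the group formulation of XOR games \cite{whkn,wh}, let
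\begin{equation}
G=\langle a_X,a_Y,a_Z\mid a_X^2=a_Y^2=a_Z^2=1\rangle,\qquad a_0=1.
\end{equation}
The observables define a representation $\pi$ of $G^n$. The Pauli matrices
define a representation $\pi_0$ of $G$, and of $G^n$. For $g\in G$, let
$g^{(j)}\in G^n$ have $g$ at site $j$ and 1 elsewhere.

Let $H\subset G^n$ be the subgroup generated by the elements
\begin{equation}
f(s)=(a_{s_1},\dots,a_{s_n}),\qquad s\in S.
\end{equation}
The \textit{cost} of an element of $H$ is the least number of factors
$f(s)$ needed to write it. The \textit{length} of an element of $G$ is its
word length. Throughout this section the code is admissible, and $\poly$
denotes a polynomial that does not depend on the code.

\subsection{Bell-degeneracy through relations among the stabilizers}

Let $\Phi\subset G$ consist of the words whose labels sum to zero in $\F$.
These words are the closed walks at $0$ in the complete graph on the four
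points of $\F$. Let
\begin{equation}
\Delta(p,q)=a_pa_{p+q}a_q
\end{equation}
be the walk $0\to p\to q\to0$. It is trivial when $\omega(p,q)=0$, and
$\Delta(q,p)=\Delta(p,q)^{-1}$. The group $\Phi$ is free, with basis
$\Delta(Y,Z)$, $\Delta(Z,X)$, $\Delta(X,Y)$. Word lengths in this basis
and in $G$ agree within a factor of three. On $\Phi$, the representation
$\pi_0$ is scalar:
\begin{equation}
\pi_0(g)=\ii^{\kappa(g)},\qquad\kappa:\Phi\to\Z_4 .
\end{equation}

Let $\tau_X,\tau_Y,\tau_Z$ be the classes of the three basis elements in
the abelianization $\Phi^{\rm ab}\cong\Z^3$, and put
$\tau_0=-\tau_X-\tau_Y-\tau_Z$. Then $\tau_p$ is the oriented face of a
tetrahedron opposite to the vertex $p$, and $\kappa(\tau_p)=-1$ for all
four $p$. Conjugation by $a_y$ translates the tetrahedron, sending
$\tau_p$ to $\tau_{p+y}$. If $\omega(p,q)=1$, the class of $\Delta(p,q)$
is $\pm\tau_{p+q}$.

Put $H^0=H\cap\Phi^n$. A product $f(s^1)\cdots f(s^k)$ lies in $H^0$
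exactly when $\sum_ls^l=0$. Inserting the partial sums shows that $H^0$ is
generated by the elements
\begin{equation}
f(s)f(s+t)f(t)=\big(\Delta(s_j,t_j)\big)_{j}.
\label{eq:triangle}
\end{equation}
We will show that $H^0$ has index two or four in $\Phi^n$. The first step
isolates single sites in abelian groups.

\begin{lem}
Let $F:\F^2\to\Z^e$ be either $F(p,q)=[p=q=0]$, with $e=1$, or the class
of $\Delta(p,q)$ in $\Phi^{\rm ab}$, with $e=3$. Let $U\subset[n]$, and
let $L\subset\Z^{e|U|}$ be generated by the vectors
$\big(F(v_j,v'_j)\big)_{j\in U}$ with $v,v'\in S$. Then the index of $L$
is a power of two. Moreover, each $y\in L$ is a signed sum of at most
$\poly(n,\|y\|_\infty)$ of these vectors.
\label{lem:lattice}
\end{lem}
\textbf{Proof.} Let $W$ be the span of $d$ uniformly random elements of
$S$. By Lemma~\ref{lem:sites}, $S_j\setminus S_i$ has density at least
$1/8$ for $i\ne j$. Except with probability $3n2^{-d}+n^2(7/8)^d$, every
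site maps $W$ onto $\F$ and $W$ meets every $S_j\setminus S_i$. We can
therefore fix such a $W$ with $|W|\le\poly(n)$.

Take $i\in U$ and distinct nontrivial characters $\chi,\chi'$ of $\F$, and
consider
\begin{equation}
\sum_{v,v'\in W}\chi(v_i)\chi'(v'_i)\,F(v_j,v'_j).
\label{eq:isolate}
\end{equation}
For $j\ne i$, choose $x\in W$ with $x_j=0$ and $x_i\ne0$. One of
$\chi(x_i)$ and $\chi'(x_i)$ is $-1$. Translating $v$ or $v'$ by $x$ then
shows that the sum vanishes. For $j=i$, the sum is $|W|^2/16$ times
$\sum_{p,q}\chi(p)\chi'(q)F(p,q)$. For the first choice of $F$ this last
sum is 1. For the second it is $2(\tau_X+\tau_Y)$ when $\chi$ and $\chi'$
have kernels $\{0,X\}$ and $\{0,Y\}$, and cyclically. Three such values
combine with signs to give any of $4\tau_X,4\tau_Y,4\tau_Z$. In both
cases, with $\nu=|W|^2/4$, each standard basis vector multiplied by $\nu$
is a signed sum of at most $16\nu$ generating vectors. This proves the
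first claim.

Let $N=e|U|$. The group $L/\nu\Z^N$ has order at most $\nu^N$, so it is
generated by at most $N\log_2\nu$ of the generating vectors. Subtract from
$y$ a combination of these, with coefficients in $[0,\nu)$, so as to land
in $\nu\Z^N$. The remainder has entries of modulus at most
$\|y\|_\infty+\nu N\log_2\nu$. Write it using the multiples of the basis
vectors found above. \proofend

\begin{lem}
There is $\eta\in\Z_4^n$, with either all $\eta_j=2$ or all $\eta_j=\pm1$,
such that the image of $H^0$ in $(\Phi^{\rm ab})^n$ is
\begin{equation}
M=\Big\{y:\sum_j\eta_j\kappa(y_j)=0\Big\}.
\end{equation}
Each $y\in M$ is the image of an element of cost at most
$\poly(n,\|y\|_\infty)$.
\label{lem:abelian}
\end{lem}
\textbf{Proof.} The cost bound follows from Eq.~(\ref{eq:triangle}) and
Lemma~\ref{lem:lattice}. Let $\Theta$ be the group of homomorphisms
$\theta=(\theta_j)_j$ from $(\Phi^{\rm ab})^n$ to $\mathbb{R}/\Z$ that
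vanish on $M$. By Lemma~\ref{lem:lattice} it is a finite 2-group, and $M$
is its annihilator. Conjugation by $f(x)$ preserves $H^0$, so $S$ acts on
$\Theta$, with $x$ acting on $\theta_j$ through the translation by $x_j$.

Suppose that $\theta\in\Theta$ and $2\theta=0$. Write
$\theta_j(\tau_p)=\mu_j(p)/2$ with $\mu_j(p)\in\F_2$. The four values of
$\mu_j$ sum to zero, so $\mu_j$ is an affine function on $\F$. Evaluating
$\theta$ on the conjugate of Eq.~(\ref{eq:triangle}) by $f(x+s+t)$ gives
\begin{equation}
\sum_j\mu_j(x_j)\,\omega_j(s,t)=0\quad\textrm{for all }x,s,t\in S.
\end{equation}
By Eq.~(\ref{eq:gme}), $\mu_j(x_j)$ does not depend on $j$. The linear
part of this common function of $x$ vanishes on every $S_j$, so it is zero
by Lemma~\ref{lem:sites}. Hence all $\mu_j$ equal the same constant. The
constant 1 does occur, since $\omega_{[n]}=0$.

Thus $\Theta$ has exactly one element of order two, and all its components
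are nonzero. It follows that each projection $\theta\mapsto\theta_j$ is
injective on $\Theta$. An element of $S_j$ fixes $\theta_j$, and therefore
fixes $\theta$. Since the $S_j$ span $S$, the whole action is trivial. So
$\theta_j$ takes the same value on the four faces. The faces sum to zero,
and hence $\theta_j$ is a multiple of $\kappa/4$. Injectivity now shows
that $\Theta$ is cyclic of order two or four, with a generator
$(\eta_j\kappa/4)_j$ whose components all have the same order. \proofend

Let $\gamma_1=\Phi$ and $\gamma_{d+1}=[\gamma_d,\Phi]$. A \textit{simple
commutator} of weight $d$ is a left-normed commutator $[x_1,\dots,x_d]$ of
basis elements of $\Phi$. Those of weight $d$ generate $\gamma_d$ as a
normal subgroup of $\Phi$.

The next proof uses a standard device for subdirect products (see, e.g.,
Ref.~\cite{bhms}): a commutator is trivial at every site where one of its
entries is trivial. Applied directly, this needs a weight that grows with
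$n$. We keep the weight fixed by sorting the sites into boundedly many
classes.

\begin{lem}
For each simple commutator $w$ of weight $34$ and each site $i$, the
element $w^{(i)}$ lies in $H$ and has cost at most $\poly(n)$.
\label{lem:deep}
\end{lem}
\textbf{Proof.} Call a finite sequence $(v^1,\dots,v^k)$ in $\F_2^4$
\textit{closed} if its sum is zero. Its \textit{value} at a linear map
$\varphi:\F_2^4\to\F$ is $\prod_la_{\varphi(v^l)}\in\Phi$. Sequences are
multiplied by concatenation and inverted by reversal. If the
$\varphi(v^l)$ span a space of dimension at most one, the value is an even
power of one involution, and so is trivial.

Let $\varphi_0$ send the standard basis $e_1,\dots,e_4$ to $X,Z,0,0$.
There are 35 two-dimensional subspaces of $\F_2^4$. Let
$N_1,\dots,N_{34}$ be those other than $\ker\varphi_0$. For each $l$,
choose a vector of $N_l\setminus\ker\varphi_0$, and extend it to a plane
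that $\varphi_0$ maps onto $\F$. Write $w=[x_1,\dots,x_{34}]$, and lift
$x_l$ to a closed sequence in the $l$th plane. This sequence has value
$x_l$ at $\varphi_0$, and value 1 at every map with kernel $N_l$. The
commutator of the 34 sequences is a closed sequence of bounded size. Its
value is $w$ at $\varphi_0$, and 1 at every map whose kernel differs from
that of $\varphi_0$.

Fix $s,t\in S$ with $s_i=X$ and $t_i=Z$, and let
$U=\{j:\omega_j(s,t)=1\}$. For $j\in U$, let $w_j$ be the image of $w$
under the automorphism of $G$ that permutes the generators with
$a_X\mapsto a_{s_j}$ and $a_Z\mapsto a_{t_j}$. In particular $w_i=w$.
Given $v,v'\in S$, substitute $s,t,v,v'$ for $e_1,\dots,e_4$ in the closed
sequence and apply $f$ to each term. The product is an element of $H$ of
bounded cost. It equals $w_j$ at the sites $j\in U$ with $v_j=v'_j=0$, and
1 at all other sites.

These elements commute, and their exponents form the vectors of
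Lemma~\ref{lem:lattice} for $F(p,q)=[p=q=0]$. It therefore suffices to
show that $L=\Z^U$. If not, the index is even, and some nonempty
$T\subset U$ satisfies
\begin{equation}
\sum_{j\in T}[v_j=0]\,[v'_j=0]\equiv0\pmod2
\end{equation}
for all $v,v'\in S$. Take $v'=0$ if $T\ne[n]$, and $v'\in S_1\setminus
S_2$ if $T=[n]$. Then $T'=\{j\in T:v'_j=0\}$ is neither empty nor $[n]$,
and $\sum_{j\in T'}[v_j=0]$ is even for all $v$. Add this statement for
$v=0,x,x',x+x'$, and use Eq.~(\ref{eq:polar}). The result is
$\omega_{T'}(x,x')=0$ for all $x,x'\in S$, contrary to Eq.~(\ref{eq:gme}).
\proofend

We need one result from group theory. A finitely generated nilpotent group
of class $c$ has Dehn function $O(\ell^{c+1})$ \cite{ghr}. Apply this to
$\Phi/\gamma_d$ with $d\le34$. By van Kampen's lemma, an element of
$\gamma_d$ of length $\ell$ is then a product of $\poly(\ell)$ conjugates
of simple commutators of weight $d$ and their inverses, with conjugating
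elements of length $\poly(\ell)$.

\begin{thm}
For an admissible code, with $\eta$ as in Lemma~\ref{lem:abelian},
\begin{equation}
H^0=\Big\{g\in\Phi^n:\sum_j\eta_j\kappa(g_j)=0\Big\}.
\end{equation}
An element of $H^0$ whose components have length at most $\ell$ has cost
at most $\poly(n,\ell)$.
\label{thm:group}
\end{thm}
\textbf{Proof.} Let $P(d)$ be the statement that every element of
$(\gamma_d)^n$ with components of length at most $\ell$ lies in $H$ and
has cost at most $\poly(n,\ell)$.

To prove $P(d)$, it is enough to show that $w^{(i)}$ has cost $\poly(n)$
for all sites $i$ and all simple commutators $w$ of weight $d$. Indeed,
any $g\in G$ is the $i$th component of an element of $H$ whose cost is at
most the length of $g$. Conjugating $w^{(i)}$ by that element gives
$(gwg^{-1})^{(i)}$. The bound on the Dehn function, applied at each site,
does the rest. Thus $P(34)$ follows from Lemma~\ref{lem:deep}.

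Let $2\le d<34$, assume $P(d+1)$, and let $w=[x_1,\dots,x_d]$. Since
$n\geq3$, we can choose sites $j_1,\dots,j_d$ different from $i$ with
$j_1\ne j_2$. By Lemma~\ref{lem:abelian}, there is $g^l\in H^0$ of cost
$\poly(n)$ whose abelianization is the class of $x_l$ at site $i$, plus or
minus that class at site $j_l$, and zero elsewhere. Put
$g=[g^1,\dots,g^d]$. At site $i$, it equals $w$ modulo $\gamma_{d+1}$. At
any other site, one of $g^1,g^2$ lies in $\gamma_2$, so $g$ lies in
$\gamma_{d+1}$ there. Hence $g^{-1}w^{(i)}\in(\gamma_{d+1})^n$, with
components of length $\poly(n)$. By $P(d+1)$, the element $w^{(i)}$ has
cost $\poly(n)$. This proves $P(d)$, and after 32 steps we reach $P(2)$.

Finally, let $g\in\Phi^n$ satisfy $\sum_j\eta_j\kappa(g_j)=0$.
Lemma~\ref{lem:abelian} gives $g'\in H^0$ of cost $\poly(n,\ell)$ with the
same abelianization, and $P(2)$ applies to $g'^{-1}g$. The reverse
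inclusion is part of Lemma~\ref{lem:abelian}. \proofend

\subsection{Bell-degeneracy for uncharacterized devices}

\begin{thm}
There is an absolute constant $C$ such that the following holds for every
admissible code on $n$ qubits.

(a) The quantum maximum of both $\B$ and $\B'$ is 1, and all code states
attain it. The local-realist bound of $\B'$ is at most $(2+\sqrt2)/4$.

(b) Suppose that $\langle\B'\rangle\ge1-\epsilon$, or that the stabilizers
admit a GHZ paradox and $\langle\B\rangle\ge1-\epsilon$. Then there are
local isometries such that
\begin{equation}
\|(1-\Pi)V\psi\|^2\le n^C\epsilon .
\label{eq:main}
\end{equation}
With $J_j=-\ii A_j(X)A_j(Y)A_j(Z)$, the vectors
\begin{align}
&\big(VA_j(p)-\sigma_p^{(j)}V\big)\psi\qquad(p=X,Z),\nonumber\\
&\big(VA_j(Y)-\sigma_Y^{(j)}VJ_j\big)\psi,\qquad(J_jJ_k-1)\psi
\label{eq:meas}
\end{align}
also have squared norm at most $n^C\epsilon$, for all $j,k$. In the case
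of $\B'$, the symbols $A_1(X)$ and $A_1(Z)$ denote the signs of
$\tilde A(X)$ and $\tilde A(Z)$.

(c) Some sum of stabilizers self-tests the code if and only if the
stabilizers admit a GHZ paradox.
\label{thm:main}
\end{thm}
The operators $J_j$ represent a sign of $Y$ common to all parties. It
cannot be removed, since complex conjugation does not change the
statistics.

\smallskip\noindent
\textbf{Proof.} (a) The claim for $\B$ is clear. We have
$\tilde A(X)^2+\tilde A(Z)^2=2$, and $s_1$ is uniform on $\F$. Hence
\begin{equation}
2(1-\B')=\E_s\big(\tilde A(s_1)-O_s\big)^2\ge0.
\label{eq:sos}
\end{equation}
In a deterministic strategy, one of $\tilde A(X),\tilde A(Z)$ is zero and
the other is $\pm\sqrt2$. This gives the local-realist bound.

(b) Write $\phi\approx\phi'$ when $\|\phi-\phi'\|\le\poly(n)\sqrt\epsilon$,
and abbreviate $A_j(X),A_j(Y),A_j(Z)$ as $X_j,Y_j,Z_j$.

\textit{Step 1: reduction of $\B'$ to $\B$.} Take the sign of zero to be
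1. For real $x$ we have $|\mathrm{sgn}\,x-x|\le|x\pm1|$, and $O_s$ is a
$\pm1$-valued observable commuting with $\tilde A(s_1)$. Therefore
\begin{equation}
\|(A_1(s_1)-\tilde A(s_1))\psi\|\le\|(O_s-\tilde A(s_1))\psi\|.
\end{equation}
By Eq.~(\ref{eq:sos}), the observables $A_j(p)$ give
$\langle\B\rangle\ge1-4\epsilon$. Also, there are $s,t$ with $s_1=X$ and
$t_1=Z$ for which the right side above is at most $\sqrt{8\epsilon}$. Then
\begin{equation}
X_1Z_1\psi\approx O_tX_1\psi\approx O_t\tilde A(X)\psi
\approx\tilde A(X)\tilde A(Z)\psi,
\end{equation}
and similarly in the other order. Since $\tilde A(X)$ and $\tilde A(Z)$
anticommute, $\{X_1,Z_1\}\psi\approx0$. With $\zeta=(a_Za_X)^2$, which has
$\kappa(\zeta)=2$, this reads
\begin{equation}
\pi(\zeta^{(1)})\psi\approx-\psi.
\label{eq:zeta}
\end{equation}

\textit{Step 2: from the average to every stabilizer.} Let
\begin{equation}
\delta(s)=\|\varsigma(s)\pi(f(s))\psi-\psi\|.
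\end{equation}
Under either hypothesis, $\E_s\delta(s)^2\le8\epsilon$. Suppose that
$g=f(s^1)\cdots f(s^k)\in H^0$. The product of the $h(s^l)$ is the
identity, so $\prod_l\varsigma(s^l)=\pi_0(g)$. The triangle inequality
gives
\begin{equation}
\|\pi(g)\psi-\pi_0(g)\psi\|\le\sum_{l}\delta(s^l).
\label{eq:words}
\end{equation}
If $g=1$, solving for the first factor gives in the same way
$\delta(s^1)\le\sum_{l\ge2}\delta(s^l)$.

We now use a noncommutative form of the self-correction of low-degree
polynomials \cite{akklr}. Draw $y^1,\dots,y^d$ independently and uniformly
from $S$, with $d=\lceil\log_{4/3}2n\rceil$, and define
\begin{equation}
f_0=f,\qquad f_l(s)=f_{l-1}(s)\,f_{l-1}(s+y^l)^{-1}.
\end{equation}
The $j$th component of $f_l(s)$ depends on $s$ only through $s_j$. If
$y^l_j=0$, that component is trivial at stage $l$ and at all later stages.
So $f_d(s)=1$ with probability at least $1-n(3/4)^d\ge1/2$. The word
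$f_d(s)$ consists of $f(s)$ followed by $2^d-1$ factors whose arguments
are each uniform on $S$. Taking expectations,
$\delta(s)/2\le2^d\sqrt{8\epsilon}$. Hence
$\delta(s)\le\poly(n)\sqrt\epsilon$ for \textit{every} $s$.

Together with Theorem~\ref{thm:group} and Eq.~(\ref{eq:words}), this shows
that
\begin{equation}
\pi(g)\psi\approx\pi_0(g)\psi
\label{eq:key}
\end{equation}
for all $g\in H^0$ with components of bounded length.

\textit{Step 3: anticommutation.} Suppose that all $\eta_j=\pm1$, and let
$T=\{j:\eta_j=-1\}$. For $s,t\in S$ put
$\kappa_j=\kappa(\Delta(s_j,t_j))$, which is congruent to $\omega_j(s,t)$
modulo 2. Since $\sum_j\eta_j\kappa_j=0$,
\begin{equation}
\varsigma(s)\varsigma(t)\varsigma(s+t)=\ii^{\sum_j\kappa_j}
=\ii^{2\sum_{j\in T}\kappa_j}=(-1)^{\omega_T(s,t)}.
\end{equation}
By Lemma~\ref{lem:local} there is then no paradox. A paradox thus forces
all $\eta_j=2$, and so $\zeta^{(1)}\in H^0$. Hence Eq.~(\ref{eq:zeta})
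holds under either hypothesis.

If $g\in\Phi^n$ and $\sum_j\kappa(g_j)$ is even, then $g$ or
$g\zeta^{(1)}$ lies in $H^0$. So Eq.~(\ref{eq:key}) extends to all such
$g$ with components of bounded length. In particular, if $g,g'\in G$ have
bounded length and $\pi_0(g)=\pm\pi_0(g')$, then
$\pi(g^{(j)})\psi\approx\pm\pi(g'^{(j)})\psi$. We obtain
\begin{align}
&\{X_j,Z_j\}\psi\approx0,&&\{X_j,Z_j\}Z_jJ_j\psi\approx0,\nonumber\\
&Y_j\psi\approx\ii X_jZ_jJ_j\psi,&&J_jJ_k\psi\approx\psi.
\label{eq:pauli}
\end{align}
The last relation is Eq.~(\ref{eq:key}) for $g=u^{(j)}u^{(k)}$, where
$u=a_Xa_Ya_Z$ and $\pi_0(u)=\ii$.

\textit{Step 4: extraction.} We use the usual swap isometry \cite{mys},
\begin{equation}
V_j=\tfrac12(1+Z_j)\otimes|0\rangle+\tfrac12X_j(1-Z_j)\otimes|1\rangle.
\end{equation}
Direct calculation gives $V_jZ_j=\sigma_ZV_j$ and, for any vector $\phi$,
\begin{equation}
\|(V_jX_j-\sigma_XV_j)\phi\|=\|\{X_j,Z_j\}\phi\|/\sqrt2 .
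\end{equation}
With Eq.~(\ref{eq:pauli}) and $\ii\sigma_X\sigma_Z=\sigma_Y$, this proves
the claims about the vectors (\ref{eq:meas}).

Isometries at different sites commute and preserve norms, so the errors
from different sites add. Hence, for each $s\in S$,
\begin{align}
V\psi&\approx V\varsigma(s)\pi(f(s))\psi\nonumber\\
&\approx h(s)\,V\prod_{j:\,s_j=Y}J_j\,\psi\approx h(s)V\psi.
\end{align}
In the last step the $J_j$ are removed in pairs, since $s$ has an even
number of entries $Y$. Averaging over $s$ gives $V\psi\approx\Pi V\psi$,
which is Eq.~(\ref{eq:main}).

(c) If there is a paradox, apply (b) to $\B$ with $\epsilon=0$. The
converse was noted before Lemma~\ref{lem:local}. \proofend

\section{Security consideration: device-independent and non-signaling
scenarios \label{sec:security}}

Consider first a quantum Eve, who supplies the devices and keeps a
purification of their state. As in Ref.~\cite{basa}, we take the copies to
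be independent and identically distributed. By Eq.~(\ref{eq:main}), a
value $\langle\B'\rangle\ge1-\epsilon$ implies that $V\psi$ has fidelity
at least $1-n^C\epsilon$ with a state of the form
\begin{equation}
\sum_x|x_L\rangle\otimes|e_x\rangle .
\label{eq:logical}
\end{equation}
Here $|x_L\rangle$ runs over a basis of the code. The unnormalized vectors
$|e_x\rangle$ belong to Eve and to the remaining degrees of freedom of the
devices. If the code has distance $d$, any $d-1$ of the extracted qubits
in the state (\ref{eq:logical}) are uncorrelated with all these systems
\cite{kl}. This covers every attack on a copy, however many shares or
hidden dimensions it involves. By Hoeffding's inequality, the number of
copies needed for the test, at fixed confidence, is polynomial in $n$ and
in the inverse of the required infidelity.

A test passed by all code states cannot detect an attack on the logical
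system itself. Secrecy against such attacks comes from the classical
encryption in DQIS. To someone without the key, the encoded secret is the
state $\rho=\Pi/\tr\,\Pi$.

Ref.~\cite{sss} also expects the Bell test to remain effective against an
Eve limited only by no-signaling. The next theorem shows that our
certificate of genuine entanglement has no general counterpart in that
setting. A state has a \textit{bilocal non-signaling model} across a cut
if the statistics of all single-party POVMs on it are a mixture of
products of non-signaling boxes, one box for each side \cite{bbgp}.

\begin{thm}
For all large $r$ there is an admissible code with $n=2m$ qubits,
$m=\lceil r^{3/2}\rceil$, and $\dim S=r$, which has the following
properties.

(a) Any two distinct nontrivial stabilizers anticommute on at least $2r+2$
sites in each half of the qubits.

(b) The state $\rho$ has a bilocal non-signaling model across the cut
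between the two halves.

(c) Choose two Pauli matrices at each site. There is a state, which is a
product across some cut, that has the same statistics as $\rho$ for all
measurements whose effects are spanned by the identity and the chosen
matrices. Hence no Bell operator self-tests the code with such
measurements.
\label{thm:random}
\end{thm}
\textbf{Proof.} For each site, choose independently and uniformly a linear
map $s\mapsto s_j$ from $\F_2^r$ to $\F$. We will condition on
$\omega_{[n]}=0$.

Let $N=r(r-1)/2$. The characters of the space of alternating forms are
indexed by alternating $r\times r$ matrices $\Lambda$ over $\F_2$. Such a
character has mean $2^{-\mathrm{rank}\,\Lambda}$ on $\omega_j$. By Fourier
inversion, a sum of $k$ independent forms $\omega_j$ takes any given value
with probability at most
\begin{equation}
p_k=2^{-N}\sum_\Lambda2^{-k\,\mathrm{rank}\,\Lambda},
\end{equation}
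with equality for the value zero. The rank is even, and a matrix of rank
$2e$ is a sum of $e$ matrices $xz^{\rm T}+zx^{\rm T}$. So at most
$2^{2er}$ matrices have rank $2e$, and
\begin{equation}
2^{-N}\le p_k\le2^{1-N}\qquad(k>r).
\label{eq:pk}
\end{equation}
Splitting the sum at rank $r/4$ gives, for all $k\geq1$,
\begin{equation}
p_k\le2^{1+r^2/4-N}+2^{-rk/4}.
\end{equation}
By Eq.~(\ref{eq:pk}), conditioning on $\omega_{[n]}=0$ at most doubles the
probability of any event that depends on at most $m$ sites.

If Eq.~(\ref{eq:gme}) fails, then $\omega_T=0$ for some $T$ with
$1\le|T|\le m$. This has conditional probability at most
\begin{align}
2\sum_{k=1}^m\binom{n}{k}p_k\le{}&2^{n+2+r^2/4-N}\nonumber\\
&+2\big[(1+2^{-r/4})^n-1\big],
\end{align}
which tends to zero.

For linearly independent $s,t,v\in\F_2^r$, the triples $(s_j,t_j,v_j)$ are
independent and uniform on $\F^3$ before conditioning. By Hoeffding's
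inequality, a given triple occurs fewer than $m/128$ times in a given half
with probability at most $e^{-m/8192}$. There are fewer than $2^{3r}$
choices of $s,t,v$, and $m/r\to\infty$. So for large $r$ we can fix maps
satisfying Eq.~(\ref{eq:gme}) and the following property:

$(*)$ For all linearly independent $s,t,v$, each element of $\F^3$ occurs
as $(s_j,t_j,v_j)$ at least $2r+2$ times in each half.

In particular, the maps embed $\F_2^r$ in $\F^n$, and we take $S$ to be
the image. Any consistent choice of signs gives a genuinely entangled code
of dimension $2^{n-r}$, which is thus admissible. Property $(*)$ implies
(a).

(b) Let $Q$ be either half, and let
$\sigma^Q_s=\bigotimes_{j\in Q}\sigma_{s_j}$. For a product state on $Q$,
put $c_s=|\langle\sigma^Q_s\rangle|$. We claim that
\begin{equation}
\sum_{s\ne0}c_s\le1.
\label{eq:l1}
\end{equation}
Let $s,t$ be distinct and nonzero. On $2r+2$ sites where they anticommute,
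$\langle\sigma_{s_j}\rangle^2+\langle\sigma_{t_j}\rangle^2\le1$. The
inequality of arithmetic and geometric means then gives
\begin{equation}
c_s^{1/(r+1)}+c_t^{1/(r+1)}\le1.
\end{equation}
Let the largest $c_s$ with $s\neq0$ be $y^{r+1}$. Each of the others is at
most $\min(y,1-y)^{r+1}\le2^{-r}(1-y)$. The sum is therefore at most
$y+(1-y)=1$, as claimed.

Now let $\bar Q$ be the other half, draw independent uniform signs $\xi_s$
for $s\ne0$, and set
\begin{align}
R_Q&=2^{-m}\Big(1+\sum_{s\ne0}\xi_s\,\sigma_s^Q\Big),\nonumber\\
R_{\bar Q}&=2^{-m}\Big(1+\sum_{s\ne0}\xi_s\,\varsigma(s)\,
\sigma_s^{\bar Q}\Big).
\end{align}
Both operators have unit trace, and by Eq.~(\ref{eq:l1}) they are
nonnegative on product states. Each therefore assigns normalized,
nonnegative and non-signaling probabilities to arbitrary single-party
POVMs. Finally,
\begin{equation}
\E_\xi\,R_Q\otimes R_{\bar Q}=2^{-n}\sum_{s\in S}h(s)=\rho .
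\end{equation}

(c) Call $s\in S\setminus\{0\}$ \textit{visible} if each nonzero $s_j$ is
one of the two labels chosen at site $j$. The other nontrivial stabilizers
do not contribute to the statistics. By $(*)$, any three distinct nonzero
elements of $S$ take the values $X,Y,Z$ at some site, whether or not they
are independent. So at most two elements are visible. Let $S'$ be their
span. The state $2^{-n}\sum_{s\in S'}h(s)$ has the same statistics as
$\rho$. By $(*)$ again, all of $S'$ vanishes at some site, and this state
is a product between that site and the rest. \proofend

The reference measurements of Refs.~\cite{basa,ma21,kuo} lie in the $XZ$
plane at every site. By part (c), they cannot self-test these codes, even
after local Clifford operations. Theorem~\ref{thm:main} does self-test
them.

Genuine entanglement and genuine nonlocality are known to differ for
general mixed states \cite{adta}. Ref.~\cite{ma25}, however, asserts that
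every state, pure or mixed, supported on a genuinely entangled stabilizer
subspace is multipartite fully nonlocal. This means that suitable
measurements leave no weight for any bilocal model. Part (b) is a
counterexample.

The argument of Ref.~\cite{ma25} rests on a lemma (Lemma~3 of the arXiv
version), according to which any two sites are the only anticommuting
sites of some pair of stabilizers. Part (a) contradicts it. In the proof
of that lemma, a linear relation among the functionals
$\omega_j(v,\cdot)$, whose index set may depend on $v$, is treated as a
relation among the forms $\omega_j$. Our counterexample does not affect
codes that do have such pairs, such as the five-qubit code.

For DQIS, part (b) means that a non-signaling Eve can reproduce all the
local statistics of the encrypted secret with two independent groups of
boxes, coordinated only by a classical variable that she keeps.

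\section{Conclusions \label{sec:conclusions}}

The Bell test required by DQIS exists, in the DI scenario, for every
genuinely entangled stabilizer code of dimension at least two. It needs
three settings per party, and its robustness is polynomial in the number
of parties. A GHZ paradox is both necessary and sufficient for a plain sum
of stabilizers to serve as the test. Some of these codes need all three
Pauli directions, and the same codes show that a self-tested, genuinely
entangled subspace can support a state that is not genuinely nonlocal.

Several questions remain. The exponent $C$ produced by our proof is very
large, and we do not know whether the factor $n^C$ can be replaced by a
constant. Theorem~\ref{thm:random}(c) does not exclude two-setting tests
whose measurement planes are tilted away from the Pauli axes. Codes that
are not genuinely entangled, such as the Shor code, lie outside
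Theorem~\ref{thm:main}, although particular ones can be self-tested
\cite{kuo}.

\begin{thebibliography}{99}

\bibitem{hbb} M. Hillery, V. Bu\v{z}ek, and A. Berthiaume, Phys. Rev. A
\textbf{59}, 1829 (1999).

\bibitem{cgl} R. Cleve, D. Gottesman, and H.-K. Lo, Phys. Rev. Lett.
\textbf{83}, 648 (1999).

\bibitem{sss} A. Shenoy H, R. Srikanth, and T. Srinivas, \textit{Dual
quantum information splitting with degenerate graph states}, arXiv
preprint (January 2013).

\bibitem{ss18} A. Shenoy H. and R. Srikanth, \textit{Maximally nonlocal
subspaces}, arXiv:1802.05585.

\bibitem{ma21} O. Makuta and R. Augusiak, \textit{Self-testing
maximally-dimensional genuinely entangled subspaces within the stabilizer
formalism}, New J. Phys. \textbf{23}, 043042 (2021); arXiv:2012.01164.

\bibitem{basa} F. Baccari, R. Augusiak, I. \v{S}upi\'c, and A. Ac\'in,
\textit{Device-independent certification of genuinely entangled
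subspaces}, Phys. Rev. Lett. \textbf{125}, 260507 (2020);
arXiv:2003.02285.

\bibitem{kuo} E.-J. Kuo and L.-Y. Hsu, \textit{Self-testing quantum error
correcting codes: analyzing computational hardness}, arXiv:2409.01987.

\bibitem{hart} O. Hart, D. T. Stephen, E. Wickenden, and R. Nandkishore,
\textit{Many-body contextuality and self-testing quantum matter via
nonlocal games}, arXiv:2512.16886.

\bibitem{froes} G. Fr\'oes, A. Wei, C. de Gois, D. Rochette, and M.-O.
Renou, \textit{Self-testing the toric code against classical
communication}, arXiv:2609.40259.

\bibitem{mckague} M. McKague, \textit{Self-testing graph states}, in
Theory of Quantum Computation, Communication, and Cryptography (TQC 2011),
pp.~104--120.

\bibitem{basta} F. Baccari, R. Augusiak, I. \v{S}upi\'c, J. Tura, and A.
Ac\'in, Phys. Rev. Lett. \textbf{124}, 020402 (2020).

\bibitem{cao} S. Cao, X. Zhang, F. Shi, and Q. Zhao,
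\textit{Size-independent robustness in multipartite Bell self-testing},
arXiv:2608.30851.

\bibitem{ma25} O. Makuta and R. Augusiak, \textit{All genuinely entangled
stabilizer subspaces are multipartite fully nonlocal}, npj Quantum Inf.
\textbf{11} (2025), doi:10.1038/s41534-025-01080-3; arXiv:2312.08757.

\bibitem{gthb} O. G\"uhne, G. T\'oth, P. Hyllus, and H. J. Briegel, Phys.
Rev. Lett. \textbf{95}, 120405 (2005).

\bibitem{zhao} W. Zhao, H. W. S. Liew, W. W. Ho, C. Liu, and V. B.
Bulchandani, \textit{Scalable tests of quantum contextuality from
stabilizer-testing nonlocal games}, arXiv:2512.16654.

\bibitem{vdn} M. Van den Nest, J. Dehaene, and B. De Moor, Phys. Rev. A
\textbf{69}, 022316 (2004).

\bibitem{whkn} A. Bene Watts, A. W. Harrow, G. Kanwar, and A. Natarajan,
\textit{Algorithms, bounds, and strategies for entangled XOR games},
arXiv:1801.00821.

\bibitem{wh} A. Bene Watts and J. W. Helton, \textit{3XOR games with
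perfect commuting operator strategies have perfect tensor product
strategies and are decidable in polynomial time}, arXiv:2010.16290.

\bibitem{bhms} M. R. Bridson, J. Howie, C. F. Miller III, and H. Short,
Amer. J. Math. \textbf{135}, 891 (2013).

\bibitem{ghr} S. M. Gersten, D. F. Holt, and T. R. Riley,
\textit{Isoperimetric inequalities for nilpotent groups}, Geom. Funct.
Anal. \textbf{13}, 795 (2003).

\bibitem{akklr} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn, and D.
Ron, IEEE Trans. Inf. Theory \textbf{51}, 4032 (2005).

\bibitem{mys} M. McKague, T. H. Yang, and V. Scarani, J. Phys. A
\textbf{45}, 455304 (2012).

\bibitem{kl} E. Knill and R. Laflamme, Phys. Rev. A \textbf{55}, 900
(1997).

\bibitem{bbgp} J.-D. Bancal, J. Barrett, N. Gisin, and S. Pironio, Phys.
Rev. A \textbf{88}, 014102 (2013).

\bibitem{adta} R. Augusiak, M. Demianowicz, J. Tura, and A. Ac\'in, Phys.
Rev. Lett. \textbf{115}, 030404 (2015).

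\end{thebibliography}

\end{document}
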